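\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\norm#1{\left\Vert#1\right\Vert}

\begin{document}
\title{FACTORIALS AND SUBGROUPS OF MONOTHETIC GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monothetic groups, separable abelian groups, group topologies,
invariant metrics}
\subjclass[2020]{22A05}

\begin{abstract}
We give a direct proof of the Morris--Pestov theorem that separable abelian
topological groups embed into monothetic groups. Given such a group $G$, we
write down the neighbourhoods of zero of a topology on $G\oplus\Z$ in which
$\Z$ is dense. The verification rests on one divisibility property of
factorials, and uses no pseudometrics, recursion, quotients or completions.
\end{abstract}

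\maketitle

\section{Introduction}

A theorem of Morris and Pestov \cite{MP} says that each separable abelian
topological group is a topological subgroup of a monothetic group, that is,
of a group with a dense cyclic subgroup. (All topological groups here are
Hausdorff.) The purpose of this note is to prove it by an explicit
construction, in the following form.

\begin{thm}
\label{main}
If $G$ is a separable abelian topological group, then $G\oplus\Z$ carries a
Hausdorff group topology in which $\Z$ is dense and $G$, with its original
topology, is a closed subgroup. In particular, $G$ embeds into a monothetic
group.
\end{thm}

The original proof passes through free locally convex spaces, the
Tkachenko--Uspenskij Theorem and a lemma of Rolewicz. The simplest earlier
proof we know, and the closest to ours, is that of Doucha \cite{D}. We owe
to it the plan of working in $G\oplus\Z$ and forcing widely spaced multiples
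of the new generator to approximate a dense subset of $G$. Doucha first
treats a bounded metric. He builds partial norms by recursion, checks the
triangle inequalities at each step, and extends the result to a norm. He
then observes that his choices do not depend on the metric, applies them to
a family of pseudonorms generating the topology, and completes or
amalgamates in order to pass from a countable dense subgroup to $G$.

None of these steps occurs below. The topology is defined on all of
$G\oplus\Z$ at once, from the neighbourhoods of zero in $G$, and the
recursion is replaced by the three-line Lemma \ref{fact}.

Forcing a sequence to converge to zero at a prescribed rate is an old
device. Nienhuys \cite{N} used it on $\Z$, and Short and Stevens \cite{SS}
on $\R^d$ and its subgroups. In particular, sequences of the form
$(n!,q_n)$, with $q_n\in\R^d$ and rate $1/n$, appear in \cite{S}. Our
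contribution is to notice that the same choice, made in an arbitrary abelian
topological group, settles the embedding problem outright.

For completeness we also derive the other two main results of \cite{MP}.
Recall that a group is {\it $\aleph_0$-bounded} if countably many translates
of any neighbourhood of the identity cover it.

\begin{corol}
\label{subgroups}
Up to isomorphism, the topological subgroups of monothetic groups are the
$\aleph_0$-bounded abelian groups of weight at most $\mathfrak c$.
\end{corol}

The first assertion of the next result is Doucha's isometric refinement
\cite{D}, which our construction yields as well.

\begin{thm}
\label{metr}
A separable abelian group with an invariant metric bounded by $1$ embeds
isometrically into a monothetic group with a complete invariant metric
bounded by $1$. Hence each separable metrizable abelian group embeds into a
completely metrizable monothetic group.
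\end{thm}

\section{Preliminary results}

We use the usual description of a group topology by its neighbourhoods of
zero \cite[Ch.~III, \S1.2]{B}. Let $\mathcal B$ be a filter base on an
abelian group such that each $W\in\mathcal B$ contains $W'-W'$ for some
$W'\in\mathcal B$. Then $\mathcal B$ is a neighbourhood basis at zero for a
group topology, and this topology is Hausdorff if $\bigcap\mathcal B=\{0\}$.

Throughout, $m$ and $n$ are positive integers, and $(a_n)$ denotes a sequence
of integers with only finitely many nonzero terms.

\begin{lemma}
\label{fact}
If $|a_n|\leq n/m$ for all $n$, and some $a_n$ is nonzero, then
$\left|\sum_n a_n\,n!\right|\geq m$.
\end{lemma}

\begin{proof}
Let $j$ be the least index with $a_j\neq0$. From $1\leq|a_j|\leq j/m$ we see
that $j\geq m$ and that $j+1$ does not divide $a_j$. The sum is therefore
divisible by $j!$ but not by $(j+1)!$, so its absolute value is at least
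$j!\geq m$.
\end{proof}

\section{The main construction}

Let $G$ be a separable abelian topological group. Choose a sequence $(g_n)$
listing each point of a countable dense subset of $G$ infinitely often. Let
$H=G\oplus\Z c$, where $c$ has infinite order, and put
\[
u_n:=n!\,c-g_n,\qquad
V_m:=\Bigl\{\sum_n a_nu_n\colon |a_n|\leq n/m\text{ for all }n\Bigr\}.
\]
As $U$ runs over the neighbourhoods of zero in $G$ and $m$ over the positive
integers, the sets
\[
U+V_m
\]
form a filter base, because the $V_m$ decrease and contain $0$. If
$U'-U'\subseteq U$, then $(U'+V_{2m})-(U'+V_{2m})\subseteq U+V_m$. So these
sets are a neighbourhood basis at zero for a group topology, with which we
equip $H$.

\begin{lemma}
\label{emb}
The group $H$ induces on $G$ its original topology, $G$ is closed in $H$,
and $H$ is Hausdorff.
\end{lemma}

\begin{proof}
The coefficient of $c$ in $\sum a_nu_n$ is $\sum a_n\,n!$. Hence Lemma
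\ref{fact} gives, for $g\in G$ and $k\in\Z$,
\begin{equation}
\label{key}
g+kc\in U+V_m\ \text{ and }\ |k|<m
\quad\Longrightarrow\quad k=0\ \text{ and }\ g\in U.
\end{equation}
Taking $k=0$, we get $(U+V_m)\cap G=U$, which is the first assertion. If
$k\neq0$ and $m>|k|$, then $U+V_m$ misses the coset $G+kc$, which gives the
second. Together these show that the intersection of all the sets $U+V_m$
is $\bigcap U=\{0\}$.
\end{proof}

\begin{lemma}
\label{dense}
The cyclic group $\Z c$ is dense in $H$.
\end{lemma}

\begin{proof}
Given $g\in G$, $U$ and $m$, choose $n\geq m$ with $g_n\in g+U$. Then
$u_n\in V_m$, and so
\[
n!\,c=g_n+u_n\in g+U+V_m.
\]
Thus the closure of $\Z c$ is a subgroup containing both $G$ and $c$.
\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Theorem \ref{main}}
This is the content of Lemmas \ref{emb} and \ref{dense}.
\qed

\subsection*{Proof of Corollary \ref{subgroups}}
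We use Guran's theorem \cite{G}: a topological group is $\aleph_0$-bounded
if and only if it embeds into a product of second-countable groups. In
particular, $\aleph_0$-boundedness passes to subgroups.

A monothetic group is abelian and separable, hence $\aleph_0$-bounded. As a
regular separable space it has weight at most $\mathfrak c$
\cite[\S1.5]{E}. Its subgroups are therefore as described.

Conversely, let $G$ be abelian, $\aleph_0$-bounded and of weight at most
$\mathfrak c$. Embed $G$ into a product of second-countable groups. Replacing
each factor by the projection of $G$, we may take the factors to be abelian.
Fix a neighbourhood basis at zero in $G$ of cardinality at most
$\mathfrak c$. Each of its members contains the trace on $G$ of a
neighbourhood of zero that depends on finitely many coordinates. Keeping
only these coordinates, we embed $G$ into a product of at most $\mathfrak c$
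separable abelian groups. By the Hewitt--Marczewski--Pondiczery theorem
\cite[2.3.15]{E}, a product of at most $\mathfrak c$ separable spaces is
separable, so Theorem \ref{main} applies to this product.
\qed

\subsection*{Proof of Theorem \ref{metr}}
Let $d\leq1$ be the given metric on $G$, and let $H$ be as in Section 3.
Write $\norm{a}=\max_n|a_n|/n$ for $a=(a_n)$, and define, for $h\in H$,
\[
p(h):=\min\Bigl\{1,\ \inf\Bigl\{d(g,0)+\norm{a}\colon
g\in G,\ h=g+\sum_n a_nu_n\Bigr\}\Bigr\}.
\]
Such representations exist since $c=g_1+u_1$. The function $p$ is symmetric
and subadditive, because representations can be negated and added. If $U_m$
is the open $d$-ball of radius $1/m$ about zero, then
\[
\{h\colon p(h)<1/m\}\subseteq U_m+V_m\subseteq\{h\colon p(h)<2/m\}.
\]
So $p(h-h')$ is an invariant pseudometric generating the topology of $H$,
and it is a metric because $H$ is Hausdorff.

If $h\in G$, then every representation of $h$ has $\sum a_n\,n!=0$. By Lemma
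\ref{fact} with $m=1$, either $a=0$ or $\norm{a}>1$. As $d\leq1$, it follows
that $p(h)=d(h,0)$. The metric completion of $H$ is thus the required group;
$\Z c$ is dense in it by Lemma \ref{dense}.

Finally, a metrizable abelian group has a compatible invariant metric by the
Birkhoff--Kakutani theorem, and we may truncate this metric at $1$.
\qed

\end{document}
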